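\documentclass[onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\DoF}{\mathsf{DoF}}
\newcommand{\snr}{\mathsf{snr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbf{H}}

\title{Degrees of Freedom of Interference Channels\\ with Rational Gains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fully connected $K$-user interference channels with rational gains are known to fall short of $K/2$ degrees of freedom (DoF). We determine the size of the loss. Among matrices whose entries are nonzero integers of modulus at most $B$, the largest number of DoF is $K/(2+\Theta(\log K/\log B))$, with absolute constants, for all $K\geqslant3$ and $B\geqslant2$. It equals $(2+o(1))K\log B/\log K$ whenever $\log B=o(\log K)$. Gains of bounded word length thus leave a vanishing number of DoF per user, whatever codes are used. For the symmetric channel with a rational direct gain we find the DoF per user in closed form, up to an error that tends to zero with $K$ uniformly in the gain. With unit cross gains, direct gain $1/2$ yields $(2+o(1))K/\log_2K$ DoF in total, whereas direct gain $2$ yields $2-o(1)$.
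\end{abstract}

\section{INTRODUCTION}

Interference alignment, as developed by Cadambe and Jafar \cite{CJ}, lets every user of a $K$-user interference channel (IC) retain half a degree of freedom (DoF), however large $K$ is. For fully connected single-antenna ICs with constant real gains, $K/2$ is an upper bound \cite{HN}. It is attained for almost all gains \cite{Mot} and for explicit families of gains \cite{EO,WSV,SB}. G\"ul et al.\ \cite{Gul} formulated an injectivity condition, their Condition~($*$), which is sufficient for $1/2$ DoF per user for all channel matrices and necessary for almost all. This condition fails for every fully connected matrix with rational entries. Such matrices form a null set, but every channel specified by finitely many digits is among them. Etkin and Ordentlich \cite{EO} proved that they have fewer than $K/2$ DoF. The present paper asks how many DoF they can have.

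\textit{Relation to prior work.} The converse in \cite{EO} bounds three-user subnetworks and then averages. Wu et al.\ \cite{WSV} sharpened the three-user analysis and obtained a deficit of the order of the inverse logarithm of the coefficients. Since any three users have at least one DoF, averaging over triples cannot give a bound below $K/3$. To our knowledge, no bound sublinear in $K$ was known, even for gains in $\{1,2\}$. On the achievability side, aligning digits gives nearly $K/2$ DoF for suitable rational gains that are large compared with $K$ \cite{CJS,EO}. The symmetric IC has been analyzed in terms of generalized DoF \cite{JV}, and within a constant gap outside an outage set of gains \cite{OEN}. These results do not give its DoF at a rational gain. Finally, \cite{WSV,SB} express the DoF of rational channels as a supremum of entropy ratios over distributions with arbitrarily large support. This formula is our starting point.

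\textit{Contributions.} We determine the largest number of DoF of a fully connected integer matrix with $K$ users and entries bounded by $B$. The result has the right order for all $K$ and $B$, and the exact leading constant when $\log B=o(\log K)$. In particular, DoF proportional to $K$ require gains of $\Omega(\log K)$ bits. We also solve the symmetric IC asymptotically, uniformly over all rational gains. The converses apply to all codes. They rest on the fact that a sum of $K$ independent signals conceals any integer multiple $c$ of a typical summand as long as $|c|\ll\sqrt K$, in every dimension and for arbitrary distributions.

\textit{Notation.} Logarithms are to base $2$, and $[K]=\{1,\dots,K\}$. Entropy and mutual information are written $H(\cdot)$ and $I(\cdot\,;\cdot)$. When random variables are selected through random indices, entropies are computed for fixed values of the indices, and $\E$ averages over the indices afterwards.

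\textit{Outline of the paper.} Section~\ref{sec:model} gives the system model and Section~\ref{sec:main} the main results. Section~\ref{sec:idea} explains the proof and collects known tools. Achievability is proved in Section~\ref{sec:ach}. Section~\ref{sec:abs} develops the entropy absorption lemma, from which the converse is derived in Section~\ref{sec:conv}. Section~\ref{sec:sym} treats symmetric channels, and Section~\ref{sec:app} applies the results to quantized gains. The appendices contain proofs of the known tools.

\section{SYSTEM MODEL}\label{sec:model}

The IC with matrix $\bH=(h_{ij})\in\mathbb R^{K\times K}$, $K\geqslant3$, is given by
\[
Y_i=\sqrt{\snr}\sum_{j=1}^Kh_{ij}X_j+Z_i,\qquad i\in[K].
\]
The noise is standard Gaussian and independent across receivers and channel uses. The transmitters encode independent messages under a unit average power constraint. The matrix is constant and known to all terminals, and it is called fully connected if it has no zero entry. With $\overline C(\bH;\snr)$ the sum capacity, we set
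\[
\DoF(\bH):=\limsup_{\snr\to\infty}\frac{\overline C(\bH;\snr)}{\frac12\log\snr}.
\]
Multiplying $\bH$ by a nonzero constant does not change $\DoF(\bH)$. Rational matrices may therefore be taken to have integer entries.

\section{MAIN RESULTS}\label{sec:main}

\begin{definition}(Extremal DoF)
For integers $K\geqslant3$ and $B\geqslant2$, let $D(K,B)$ be the maximum of $\DoF(\bH)$ over all $\bH\in\Z^{K\times K}$ with $1\leqslant|h_{ij}|\leqslant B$ for all $i,j$.
\end{definition}

\begin{definition}(Symmetric IC)
For $g\neq0$, let $\bH_K(g)$ be the $K\times K$ matrix with diagonal entries $g$ and off-diagonal entries $1$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $x:=\dfrac{\log K}{2\log B}$. There is an absolute constant $c_0>0$ such that, for all $K\geqslant3$ and $B\geqslant2$,
\begin{equation}\label{eq:order}
2+c_0x\leqslant\frac{K}{D(K,B)}\leqslant2+\frac43x .
\end{equation}
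If $x\geqslant2$, then
\begin{equation}\label{eq:sharp}
x-\log x-28\leqslant\frac{K}{D(K,B)}\leqslant x+3 .
\end{equation}
In particular, $D(K,B)=(2+o(1))\,K\log B/\log K$ whenever $\log B=o(\log K)$.

\textit{Proof.} See Sections~\ref{sec:ach} and~\ref{sec:conv}.
\end{theorem}

\begin{theorem}\label{thm:sym}
Let $g=p/q$ with coprime integers $p\neq0$ and $q\geqslant1$.
\begin{itemize}
\item[i)] With $M:=\max\{q,|p|/\sqrt K\}$ and an absolute implied constant,
\[
\frac{\DoF(\bH_K(g))}{K}=\frac{\log M}{2\log M+\frac12\log K}+O\!\left(\sqrt{\frac{\log\log K}{\log K}}\right).
\]
\item[ii)] If $g$ is fixed and $q\geqslant2$, then, as $K\to\infty$,
\[
\DoF(\bH_K(g))=\frac{2K\log q}{\log K+O(\log\log K)} .
\]
\item[iii)] If $g\geqslant2$ is a fixed integer, then $g-O(1/\log K)\leqslant\DoF(\bH_K(g))\leqslant g^2$. Moreover, $\DoF(\bH_K(2))\leqslant 2K/(K+1)$, so that
\[
\lim_{K\to\infty}\DoF(\bH_K(2))=2 .
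\]
\item[iv)] If $g$ is a negative integer, then $\Omega(\log K)\leqslant\DoF(\bH_K(g))\leqslant5|g|\sqrt K$.
\end{itemize}

\textit{Proof.} See Section~\ref{sec:sym}.
\end{theorem}

\begin{remark}
For irrational $g$, Condition~($*$) holds and $\DoF(\bH_K(g))=K/2$ \cite{Gul}. Irrational gains, non-integer rationals, negative integers, and positive integers thus give four different growth rates.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} needs full connectivity, since a diagonal matrix has $K$ DoF. It also needs real gains. With cross gains $1$ and direct gains $\sqrt{-1}$, real inputs give every user half a complex DoF.
\end{remark}

\begin{remark}
Three questions are not settled here. We do not know whether symmetric channels are asymptotically extremal when $\log B$ is comparable to $\log K$. For integers $g\geqslant3$, Theorem~\ref{thm:sym} gives only the order of growth in $K$. For negative integers, the order itself remains open.
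\end{remark}

\section{Proof Idea and Auxiliary Results}\label{sec:idea}

The interference at a receiver is a sum of $K-1$ independent signals. We show that adding an independent copy of a typical interferer, multiplied by any integer well below $\sqrt K$, hardly changes its entropy. This leaves room for an artificial interference built like a number in base $B$ with about $x$ digits, each digit being the signal of one user. If the users are chosen suitably, the entropy added by each digit is at least the rate of its user, up to a small error. About $x$ rates therefore fit into a single DoF.

We first remove the noise. Let $\bH$ be a fully connected integer matrix. By an \emph{input tuple} we mean independent random variables $V_1,\dots,V_K$ of finite entropy with values in some $\Z^d$, not all constant. We write
\begin{gather*}
S_i:=\sum_{j\neq i}h_{ij}V_j,\qquad U_i:=h_{ii}V_i+S_i,\qquad R_i:=H(U_i)-H(S_i),\\
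R:=\frac1K\sum_{i=1}^KR_i,\qquad L:=\max_{i\in[K]}H(U_i).
\end{gather*}
Since $R_i=I(V_i;U_i)$, we have
\begin{equation}\label{eq:basic}
0\leqslant R_i\leqslant H(V_i)\leqslant L,\qquad H(S_i)\leqslant L-R_i .
\end{equation}
The following is the integer case of the DoF formula in \cite{WSV} and \cite[Th.~3]{SB}, in the form we need.

\begin{proposition}\label{prop:formula}
Every finitely supported input tuple satisfies $\DoF(\bH)\geqslant KR/L$. Conversely, $\DoF(\bH)\leqslant\sup KR/L$, where the supremum is over all input tuples.
\end{proposition}
\begin{proof}
See Appendix~A.
\end{proof}

For random variables $X,N$ of finite entropy in $\mathbb Q^d$, define the entropy increment
\[
\iota(X,N):=H(X+N)-H(N)=I(X;X+N).
\]
\emph{The two arguments of $\iota$ are always replaced by independent copies}, so that $\iota$ depends only on the two marginal distributions. For example, $R_i=\iota(h_{ii}V_i,S_i)$. The next lemma lists standard facts from the entropic sumset calculus \cite{KV,Ruzsa,Tao}.

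\begin{lemma}\label{lem:calc}
For independent $X,X',N,N',W$ and rational numbers $a,b$,
\begin{align}
&0\leqslant\iota(X,N+N')\leqslant\iota(X,N)\leqslant H(X),\label{eq:mono}\\
&\iota(X+X',N)\leqslant\iota(X,N)+\iota(X',N),\label{eq:sub}\\
&\iota((a+b)X,N+N')\leqslant\iota(aX,N)+\iota(bX,N'),\label{eq:split}\\
&\iota(\pm X,N)\leqslant\iota(X,W)+\iota(W,N).\label{eq:tri}
\end{align}
In addition, $\iota(aX,aN)=\iota(X,N)$ for $a\neq0$.
\end{lemma}
\begin{proof}
See Appendix~B.
\end{proof}

\section{PROOF OF ACHIEVABILITY IN THEOREM \ref{thm:main}}\label{sec:ach}

We use uniformly distributed digits, in the spirit of \cite{CJS,EO}. From now on,
\[
u:=\tfrac12\log K,
\]
and $\bH_K(p/q)$ is identified with the integer matrix that has direct gains $p$ and cross gains $q$.

\begin{lemma}\label{lem:ach}
Let $p\neq0$ and $q\geqslant1$ be coprime. If $q\geqslant2$, then
\begin{equation}\label{eq:achq}
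\DoF(\bH_K(p/q))\geqslant\frac{K\log q}{2\log q+u+0.26}.
\end{equation}
If $n:=\lfloor|p|/\sqrt K\rfloor\geqslant2$, then
\begin{equation}\label{eq:achp}
\DoF(\bH_K(p/q))\geqslant\frac{K(\log n-3)}{2\log n+u+0.26}.
\end{equation}
\end{lemma}
\begin{proof}
Take all $V_j$ uniform on $\{0,\dots,n-1\}$, where $n=q$ in the first case. An integer-valued variable of variance $v$ has entropy at most $\frac12\log(2\pi e(v+\frac1{12}))$ \cite{CT}. The variance of $S_i/q$ is $(K-1)(n^2-1)/12$. Hence $H(S_i)\leqslant\log n+u+0.26$ and $L\leqslant2\log n+u+0.26$.

If $n=q$, then $U_i \bmod q$ determines $V_i$, so $R_i=\log q$. In the second case, $U_i$ determines $S_i/q$ modulo $|p|$. Therefore $H(V_i\mid U_i)\leqslant H(\lfloor S_i/(q|p|)\rfloor)$. The variance of $S_i/(q|p|)$ is at most $1/12$, so its integer part has variance below $1$ and entropy below $3$. Thus $R_i\geqslant\log n-3$. Proposition~\ref{prop:formula} gives both claims.
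\end{proof}

Choosing $p=1$ and $q=B$ in \eqref{eq:achq} gives
\[
\frac K{D(K,B)}\leqslant2+x+\frac{0.26}{\log B}.
\]
The last term is below $1$. It also equals $0.52\,x/\log K$, which is at most $x/3$. This proves the upper bounds in \eqref{eq:order} and \eqref{eq:sharp}.

\section{ENTROPY ABSORPTION}\label{sec:abs}

Let $W_1,\dots,W_k$ be independent and of finite entropy. For $\mathcal A\subseteq[k]$, write $W_{\mathcal A}:=\sum_{j\in\mathcal A}W_j$. Put $W:=W_{[k]}$ and $W^{(j)}:=W_{[k]\setminus\{j\}}$, and let $J$ be uniform on $[k]$. For $1\leqslant s\leqslant k$, define
\[
\alpha_s:=\E\,\iota(W_J,W_{\mathcal A}),
\]
where $\mathcal A$ is a uniformly random subset of $[k]\setminus\{J\}$ of size $s-1$. By \eqref{eq:mono}, the $\alpha_s$ are nonincreasing. Adding the $W_j$ in a uniformly random order shows that
\begin{equation}\label{eq:alpha}
\alpha_1+\dots+\alpha_k=H(W),\qquad\text{and hence}\qquad\alpha_s\leqslant H(W)/s .
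\end{equation}

\begin{lemma}(Absorption)\label{lem:abs}
For every integer $m\geqslant1$, with maxima taken over integers $c$,
\begin{align}
\E\max_{0\leqslant c\leqslant m}\iota(cW_J,W^{(J)})&\leqslant\frac{m^2}{k}H(W),\label{eq:abspos}\\
\E\max_{|c|\leqslant m}\iota(cW_J,W^{(J)})&\leqslant\frac{3m}{\sqrt k}H(W).\label{eq:abssign}
\end{align}
If $m^2\leqslant k-1$, then also
\begin{equation}\label{eq:absrel}
\E\max_{0\leqslant c\leqslant m}\iota(cW_J,W^{(J)})\leqslant H(W)-\E H(W_J).
\end{equation}
\end{lemma}
\begin{proof}
Fix $0\leqslant l\leqslant k-1$ and let $\mathcal A$ be a uniformly random $l$-subset of $[k]\setminus\{J\}$. Choose at random disjoint subsets $\mathcal A_1,\dots,\mathcal A_m$ of $\mathcal A$, each of size $s=\lfloor l/m\rfloor$. By \eqref{eq:mono} and \eqref{eq:split}, for every $0\leqslant c\leqslant m$,
\[
\iota(cW_J,W_{\mathcal A})\leqslant\sum_{v=1}^m\iota(W_J,W_{\mathcal A_v}).
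\]
Since $s+1\geqslant(l+1)/m$, we obtain from \eqref{eq:alpha} that
\begin{equation}\label{eq:groups}
\E\max_{0\leqslant c\leqslant m}\iota(cW_J,W_{\mathcal A})\leqslant m\alpha_{s+1}\leqslant\frac{m^2}{l+1}H(W).
\end{equation}
The case $l=k-1$ is \eqref{eq:abspos}. If in that case $m^2\leqslant k-1$, then $s\geqslant m$. Hence $m\alpha_{s+1}\leqslant\alpha_2+\dots+\alpha_{s+1}\leqslant H(W)-\alpha_1$, which is \eqref{eq:absrel}.

For $m\geqslant\sqrt k$, \eqref{eq:abssign} is trivial, because the increment is at most $H(W_J)\leqslant H(W)$. Otherwise $k\geqslant2$, and we may take $l=\lfloor m\sqrt k\rfloor\leqslant k-1$. By \eqref{eq:tri},
\[
\max_{|c|\leqslant m}\iota(cW_J,W^{(J)})\leqslant\max_{0\leqslant c\leqslant m}\iota(cW_J,W_{\mathcal A})+\iota(W_{\mathcal A},W^{(J)}).
\]
The first term on the right has mean at most $mH(W)/\sqrt k$ by \eqref{eq:groups}. By \eqref{eq:sub} and \eqref{eq:mono}, the second is at most $\sum_{j\in\mathcal A}\iota(W_j,W_{[k]\setminus\{J,j\}})$. This sum has mean
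\[
l\alpha_{k-1}\leqslant\frac{m\sqrt k}{k-1}H(W)\leqslant\frac{2m}{\sqrt k}H(W).\qedhere
\]
\end{proof}

By \eqref{eq:mono}, the lemma remains true when further independent variables are added to $W^{(J)}$. In particular, $W^{(J)}$ may be replaced by $W$.

\section{PROOF OF THE CONVERSE IN THEOREM \ref{thm:main}}\label{sec:conv}

We prove two bounds, one for large $x$ and one for bounded $x$. The first carries out the idea of Section~\ref{sec:idea}. The users who supply the digits are selected by a randomized version of the nested pigeonhole argument from Ramsey theory \cite{ER}.

\begin{proposition}\label{prop:digits}
Let $\bH$ be a fully connected integer matrix. Suppose that $|h_{ii}|\leqslant A$ for all $i$ and $|h_{ij}|\leqslant B$ for all $i\neq j$, with integers $A\geqslant1$ and $B\geqslant2$. Then, for every integer $r\geqslant2$,
\[
\DoF(\bH)\leqslant\frac Kr\left(1+\frac{28AB^{r-2}}{\sqrt K}\right).
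\]
\end{proposition}
\begin{proof}
Fix an input tuple.

\textit{Selecting the users.} Put $w(i,j):=|h_{ij}|$ for $i\neq j$, and $w(j,j):=1$. Let $\mathcal C_0:=[K]$. For $s=1,\dots,r$, draw $j_s$ and $z_s$ independently and uniformly from $\mathcal C_{s-1}$, and set
\[
a_s:=w(z_s,j_s),\qquad\mathcal C_s:=\{i\in\mathcal C_{s-1}:w(i,j_s)=a_s\}.
\]
Thus $j_s$ splits $\mathcal C_{s-1}$ into at most $B$ classes, and one of them is kept with probability proportional to its size. Given $j_s$ and all earlier draws, the uniform distribution on $\mathcal C_s$ averages to the uniform distribution on $\mathcal C_{s-1}$. Iterating this fact shows the following.
\begin{itemize}
\item[a)] Each $j_t$ is uniform on $[K]$.
\item[b)] For $s<t$, given $\mathcal C_{s-1}$, the indices $j_s$ and $j_t$ are independent and uniform on $\mathcal C_{s-1}$.
\end{itemize}
The conditional mean of $1/|\mathcal C_s|$ is the number of classes divided by $|\mathcal C_{s-1}|$. Hence
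\begin{equation}\label{eq:class}
\E\,|\mathcal C_s|^{-1}\leqslant B^s/K .
\end{equation}
Finally, if $s<t$ and $j_s\neq j_t$, then $|h_{j_tj_s}|=a_s$, because $j_t\in\mathcal C_s$.

\textit{Building the artificial interference.} For fixed draws, let $V^{(1)},\dots,V^{(r)}$ be independent, with $V^{(s)}$ distributed as $V_{j_s}$. Define
\[
N_0:=0,\qquad N_t:=a_t\bigl(h_{j_tj_t}V^{(t)}+N_{t-1}\bigr),\qquad e_t:=\iota(N_{t-1},S_{j_t}).
\]
By \eqref{eq:tri},
\[
R_{j_t}\leqslant\iota(h_{j_tj_t}V^{(t)},N_{t-1})+e_t=H(N_t)-H(N_{t-1})+e_t .
\]
We sum this over $t\leqslant r-1$. For the last user, we use instead
\[
H(N_{r-1})\leqslant H(S_{j_r})+e_r\leqslant L-R_{j_r}+e_r,
\]
which follows from \eqref{eq:basic}. Taking expectations and using a), we get
\begin{equation}\label{eq:tele}
rR\leqslant L+\sum_{t=2}^r\E e_t .
\end{equation}

\textit{Absorbing the artificial interference.} We have
\[
N_{t-1}=\sum_{s<t}h_{j_sj_s}a_sa_{s+1}\cdots a_{t-1}V^{(s)}.
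\]
Let $e_{s,t}$ be the increment of the $s$-th summand over $S_{j_t}$. Then $e_t\leqslant\sum_{s<t}e_{s,t}$ by \eqref{eq:sub}. If $j_s=j_t$, we use the bound $e_{s,t}\leqslant L$. Otherwise, the summand equals $c\,h_{j_tj_s}V^{(s)}$ for an integer $c$ with
\[
|c|\leqslant m:=AB^{t-s-1}.
\]
Condition on $\mathcal C_{s-1}$, of size $n$ say, on $j_t=i$, and on $j_s\neq i$. By b), $j_s$ is then uniform on $\mathcal C_{s-1}\setminus\{i\}$. We apply \eqref{eq:abssign} to the $n-1$ variables $h_{ij}V_j$, $j\in\mathcal C_{s-1}\setminus\{i\}$. Their sum is part of $S_i$ and so has entropy at most $L$. The maximum in \eqref{eq:abssign} accounts for the dependence of $c$ on the draws. Including the event $j_s=j_t$, which has probability $1/n$, we obtain
\[
\E[e_{s,t}\mid\mathcal C_{s-1}]\leqslant\frac{3mL\sqrt{n-1}}{n}+\frac Ln\leqslant\frac{4mL}{\sqrt n}.
\]
Jensen's inequality and \eqref{eq:class} now give
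\[
\E e_{s,t}\leqslant\frac{4AL}{\sqrt K}\,B^{t-s-1}B^{(s-1)/2}=\frac{4AL}{\sqrt K}\,B^{t-2}B^{-(s-1)/2}.
\]
As $B\geqslant2$, we have $\sum_{s\geqslant1}B^{-(s-1)/2}\leqslant3.5$ and $\sum_{t=2}^rB^{t-2}\leqslant2B^{r-2}$. Thus \eqref{eq:tele} yields $rR\leqslant L(1+28AB^{r-2}/\sqrt K)$, and Proposition~\ref{prop:formula} completes the proof.
\end{proof}

The second bound follows the argument for sums of dilates in \cite{Bukh} and \cite[Th.~14]{WSV}, which expands coefficients in base $2$. Lemma~\ref{lem:abs} allows us to use a base of order $\sqrt K$ instead.

\begin{proposition}\label{prop:deficit}
Let $\bH$ be an integer matrix with $1\leqslant|h_{ij}|\leqslant B$ for all $i,j$. Every input tuple satisfies
\[
L-2R\geqslant\frac{x}{109(x+4)}\,R .
\]
\end{proposition}
\begin{proof}
Put $\Delta:=L-2R$, and let $(i,j,k)$ be a uniformly random triple of distinct users. By \eqref{eq:basic},
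\begin{equation}\label{eq:Delta}
0\leqslant\E[H(S_i)-H(V_j)]\leqslant\Delta .
\end{equation}
For rational $a$, let $\ell_j(a):=\iota(aV_j,V_j)$. For $a\neq0$, we have $\ell_j(1/a)=\ell_j(a)$. Lemma~\ref{lem:calc} further gives
\begin{equation}\label{eq:ell}
\begin{gathered}
\ell_j(ab)\leqslant\ell_j(a)+\ell_j(b),\qquad\ell_j(-a)\leqslant\ell_j(a)+\ell_j(1),\\
\ell_j(a+b)\leqslant\ell_j(a)+\ell_j(b)+2\ell_j(1).
\end{gathered}
\end{equation}
The first two inequalities are \eqref{eq:tri} with $W$ distributed as $bV_j$ and $V_j$, respectively. For the third, take $W$ to be the sum of two independent copies of $V_j$, and apply \eqref{eq:split} and \eqref{eq:sub}.

Let $m_0:=\lfloor\sqrt{K-2}\rfloor$, $m:=\max\{2,m_0\}$, and $\lambda_j:=\max\ell_j(c)$, the maximum being over integers $0\leqslant c\leqslant m$. With $X:=h_{ij}V_j$, \eqref{eq:tri} gives
\[
\ell_j(c)\leqslant\iota(cX,S_i)+\iota(S_i,X)=\iota(cX,S_i)+\iota(X,S_i)+H(S_i)-H(V_j).
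\]
Apply \eqref{eq:absrel} to the $K-1$ summands of $S_i$ and use \eqref{eq:Delta}. This shows that $\E\max_{0\leqslant c\leqslant m_0}\ell_j(c)\leqslant3\Delta$. Since $\ell_j(2)\leqslant4\ell_j(1)$, we have $\E\lambda_j\leqslant12\Delta$ in all cases.

By \eqref{eq:ell}, $\ell_j(mn+c)\leqslant\ell_j(n)+4\lambda_j$ for integers $n\geqslant0$ and $0\leqslant c<m$. A positive integer $n\leqslant B^2$ has at most $\nu:=1+\lfloor2\log B/\log m\rfloor$ digits in base $m$, so $\ell_j(n)\leqslant4\nu\lambda_j$. Consequently,
\[
\ell_j\!\left(\frac{h_{ii}h_{kj}}{h_{ij}h_{ki}}\right)\leqslant(8\nu+1)\lambda_j .
\]
Now set $a:=h_{ii}h_{kj}/h_{ki}$. By \eqref{eq:mono} and \eqref{eq:tri},
\begin{align*}
R_i&\leqslant\iota(h_{ii}V_i,h_{ij}V_j)\\
&\leqslant\iota(h_{ii}V_i,aV_j)+\iota(aV_j,h_{ij}V_j)\\
&=\iota(h_{ki}V_i,h_{kj}V_j)+\ell_j(a/h_{ij})\\
&\leqslant H(S_k)-H(V_j)+(8\nu+1)\lambda_j .
\end{align*}
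Averaging yields $R\leqslant\Delta+12(8\nu+1)\Delta\leqslant109\,\nu\Delta$. Finally, $m\geqslant K^{1/4}$ implies $\nu\leqslant1+4/x$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. For $x\geqslant2$, apply Proposition~\ref{prop:digits} with $A=B$ and
\[
r:=1+\left\lfloor x-\frac{\log x}{\log B}\right\rfloor .
\]
Then $r\geqslant2$, $r\geqslant x-\log x$, and $B^{r-1}\leqslant\sqrt K/x$. Hence
\[
\frac K{D(K,B)}\geqslant\frac{x-\log x}{1+28/x}\geqslant x-\log x-28,
\]
which completes \eqref{eq:sharp}. For $x\geqslant128$, the right-hand side is at least $2+x/2$. For $x\leqslant128$, Propositions~\ref{prop:formula} and~\ref{prop:deficit} give $K/D(K,B)\geqslant2+x/(109\cdot132)$. This completes \eqref{eq:order}.\hfill$\square$

\section{Proof of Theorem \ref{thm:sym} for All Symmetric Rational IC Matrices}\label{sec:sym}

The inputs of different users need not be identically distributed in the converses below.

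\textit{Part i).} We may assume that $K$ is large. Put $\eta:=\sqrt{(\log u)/u}$ and $y_0:=(\log M)/u$. The claim is that
\[
\frac{\DoF(\bH_K(g))}{K}=\frac{y_0}{1+2y_0}+O(\eta).
\]
The lower bound is trivial for $M<2$. Otherwise it follows from \eqref{eq:achq} if $M=q$, and from \eqref{eq:achp} if $M>q$.

For the upper bound, fix an input tuple and divide all entropies by $L$. Proposition~\ref{prop:deficit} gives $R\leqslant1/2$, which suffices if $y_0\geqslant u$. We therefore assume $\log M\leqslant u^2$.

For integers $\mu\geqslant1$ and $t\geqslant0$, define
\[
T_{\mu,t}:=\sum_{l=0}^t2^lG_l,\qquad f(\mu,t):=\E H(T_{\mu,t}).
\]
Here each $G_l$ is a sum of $\mu$ variables. All these variables are independent, and each is a copy of $V_J$ for its own independent uniform index $J\in[K]$. Let $I$ be a further independent uniform index. We need three properties of $f$.

First, $f$ is nondecreasing in both arguments, and $f(\mu,0)\geqslant R$ by \eqref{eq:basic}. It is concave in $t$. Indeed, if $G$ is a further copy of $G_0$, then
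\[
f(\mu,t+1)-f(\mu,t)=\E\,\iota(G,2T_{\mu,t}),
\]
which is nonincreasing in $t$ by \eqref{eq:mono}.

Second, the interference absorbs $qT_{\mu,t}$. For a positive integer $c$, \eqref{eq:abspos} gives $\E\,\iota(cqV_J,S_I)\leqslant(c^2+1)/K$, where the term $1/K$ accounts for $J=I$. By \eqref{eq:sub} and \eqref{eq:basic},
\begin{equation}\label{eq:F2}
\E\,\iota(qT_{\mu,t},S_I)\leqslant\frac{3\mu4^t}{K},\qquad f(\mu,t)\leqslant1-R+\frac{3\mu4^t}{K}.
\end{equation}

Third, $T_{\mu,t}$ absorbs multiples of a single input. The increments of $f(\mu,0)$ in $\mu$ are nonincreasing, so $\E\,\iota(V_J,G_0)\leqslant f(\mu,0)/\mu$. Expanding $c$ in base $2$ and applying \eqref{eq:split} gives
\begin{equation}\label{eq:F3}
\E\,\iota(cV_J,T_{\mu,t})\leqslant\frac{(t+1)f(\mu,0)}{\mu}\qquad\text{for integers }0\leqslant c<2^{t+1}.
\end{equation}

We now choose the parameters. Let $\kappa:=\lceil1/\eta\rceil$ and $\mu_v:=\lceil u^4\rceil^v$ for $0\leqslant v\leqslant\kappa$. Set
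\[
t_0:=\left\lfloor u-\tfrac12\log\mu_\kappa-\log u\right\rfloor,\qquad t_1:=\left\lfloor\log\max\{|p|,q2^{t_0}\}\right\rfloor .
\]
Then $t_0=u(1-O(\eta))$ and
\begin{equation}\label{eq:t1}
0\leqslant t_1-t_0\leqslant\log M+u-t_0 .
\end{equation}
In particular, $t_1\leqslant u^2+u$. For $\mu\leqslant\mu_\kappa$, the error term in \eqref{eq:F2} at $t=t_0$ is at most $3/u^2$, so $0\leqslant f(\mu,t_0)\leqslant2$. By the pigeonhole principle, some consecutive pair $\mu=\mu_v$, $\mu'=\mu_{v+1}$ satisfies
\begin{equation}\label{eq:pigeon}
f(\mu',t_0)-f(\mu,t_0)\leqslant2\eta .
\end{equation}

Let $Q:=|p|V_I+qT_{\mu,t_0}$, with independent summands. By \eqref{eq:tri}, which also removes the sign of $p$, and \eqref{eq:F2},
\[
R\leqslant\E\,\iota(|p|V_I,qT_{\mu,t_0})+\frac3{u^2}=\E H(Q)-f(\mu,t_0)+\frac3{u^2}.
\]
The variable $Q$ is a sum of $1+\mu(t_0+1)$ independent terms of the form $cV_J$, with $J$ uniform and $0<c<2^{t_1+1}$. By \eqref{eq:sub} and \eqref{eq:F3},
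\[
\E H(Q)\leqslant f(\mu',t_1)+\E\,\iota(Q,T_{\mu',t_1})\leqslant f(\mu',t_1)+\frac{2(t_1+1)(1+\mu(t_0+1))}{\mu'} .
\]
The last term is $O(1/u)$. Put $y:=(t_1-t_0)/t_0$, so that $y=O(u)$. Using \eqref{eq:pigeon}, then concavity, and then \eqref{eq:F2}, we find
\begin{align*}
R&\leqslant f(\mu',t_1)-f(\mu',t_0)+O(\eta)\\
&\leqslant y\bigl(f(\mu',t_0)-f(\mu',0)\bigr)+O(\eta)\\
&\leqslant y(1-2R)+O(\eta).
\end{align*}
Thus $R\leqslant y/(1+2y)+O(\eta)$. By \eqref{eq:t1}, $y\leqslant y_0+O(\eta)(1+y_0)$. The function $y/(1+2y)$ is increasing, with derivative at most $(1+2y_0)^{-2}$ for $y\geqslant y_0$. Hence $R\leqslant y_0/(1+2y_0)+O(\eta)$, and Proposition~\ref{prop:formula} applies.

\textit{Part ii).} For large $K$, apply Proposition~\ref{prop:digits} with $A=|p|$, $B=q$, and
\[
r:=2+\left\lfloor\frac{u-\log|p|-\log u}{\log q}\right\rfloor .
\]
This gives
\[
\frac K{\DoF(\bH_K(g))}\geqslant\frac{r}{1+28/u}\geqslant\frac u{\log q}-O(\log u).
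\]
The matching bound is \eqref{eq:achq}.

\textit{Parts iii) and iv), upper bounds.} Here $q=1$. We use Section~\ref{sec:abs} with $k=K$ and $W_j=V_j$, so that $W^{(i)}=S_i$. The average of the $H(S_i)$ is $H(W)-\alpha_K\geqslant(1-1/K)H(W)$. By \eqref{eq:basic},
\begin{equation}\label{eq:HW}
H(W)\leqslant\frac K{K-1}(L-R).
\end{equation}
For $g\geqslant1$, \eqref{eq:abspos} gives $R\leqslant g^2(L-R)/(K-1)$, and hence $KR/L\leqslant g^2$. For $g<0$, \eqref{eq:abssign} gives $KR/L\leqslant5|g|\sqrt K$.

For $g=2$, split the interferers at random into two groups of sizes $s-1$ and $K-s$. Then \eqref{eq:split} yields
\[
R\leqslant\alpha_s+\alpha_{K+1-s},\qquad s=1,\dots,K .
\]
Averaging over $s$ and using \eqref{eq:alpha} and \eqref{eq:HW}, we get $R\leqslant2(L-R)/(K-1)$. This is the bound $KR/L\leqslant2K/(K+1)$.

\textit{Parts iii) and iv), lower bounds.} Let each $V_j$ be uniform on the standard basis of $\Z^d$, with $d\geqslant K$. Simplices were used in a related way to separate sums from differences in \cite{HRY}. The interference takes at most $\binom{d+K-2}{K-1}$ values, so
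\[
L\leqslant K\log(d/K)+\log d+O(K).
\]

For $g\geqslant2$, take $d=\lceil K^{g/(g-1)}\rceil$. The coordinate selected by $V_i$ is one of those at which $U_i$ is at least $g$. The mean number of such coordinates is at most $1+d\binom{K-1}gd^{-g}\leqslant2$. Hence $H(V_i\mid U_i)\leqslant1$, and
\[
R\geqslant\frac g{g-1}\log K-1,\qquad L\leqslant\frac{K\log K}{g-1}+O(K).
\]
It follows that $KR/L\geqslant g-O(1/\log K)$.

For $g<0$, take $d=K$. With probability $(1-1/K)^{K-1}\geqslant1/e$, no interferer selects the coordinate of $V_i$. That coordinate is then the only negative one of $U_i$. Hence $R\geqslant(\log K)/e-1$, while $L=O(K)$. Proposition~\ref{prop:formula} gives both lower bounds.\hfill$\square$

\section{AN APPLICATION}\label{sec:app}

The discontinuity of the DoF at rational matrices, found in \cite{EO}, can now be measured. In large networks, rounding the gains removes almost all of the DoF.

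\begin{corollary}
\leavevmode
\begin{itemize}
\item[i)] Take any $K\times K$ matrix whose entries have modulus in $[1,2]$, and truncate every entry to $b=o(\log K)$ binary places. The resulting channel has at most $(2+o(1))K(b+1)/\log K=o(K)$ DoF.
\item[ii)] Let $0<\theta<1$. The smallest $B\geqslant2$ for which $D(K,B)\geqslant\theta K/2$ satisfies
\[
\log B=\Theta\!\left(1+\frac{\theta}{1-\theta}\log K\right),
\]
with absolute constants.
\end{itemize}
\end{corollary}
\begin{proof}
For i), multiply the truncated matrix by $2^b$ and apply \eqref{eq:sharp} with $B=2^{b+1}$. For ii), \eqref{eq:order} shows that $D(K,B)\geqslant\theta K/2$ forces $x\leqslant2(1-\theta)/(c_0\theta)$. It also shows that $x\leqslant3(1-\theta)/(2\theta)$ is sufficient.
\end{proof}

\section*{Appendices}

\subsection*{A. Proof of Proposition \ref{prop:formula}}

\textit{Converse.} Let $X_1,\dots,X_K\in\mathbb R^n$ be the independent inputs of a code of length $n$, and put $V_j:=\lfloor\sqrt{\snr}\,X_j\rfloor$, coordinatewise. Implied constants below depend only on $\bH$. We have $Y_i=U_i+E_i+Z_i$, where $E_i$ is a function of the inputs and has bounded coordinates. Therefore
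\[
I(X_i;Y_i)\leqslant I(X_i;U_i)+I(X_1,\dots,X_K;Y_i\mid U_i)\leqslant R_i+O(n).
\]
The power constraint gives $L\leqslant\frac n2\log\snr+O(n)$ for $\snr\geqslant1$. Fano's inequality now bounds $\overline C(\bH;\snr)$ by $(\sup KR/L)\cdot\frac12\log\snr+O(1)$.

\textit{Achievability.} Fix a finitely supported input tuple and $\varepsilon>0$. A superscript $n$ denotes $n$ independent repetitions. Let $P:=\lceil2^{n(L+2\varepsilon)}\rceil$, and draw $\gamma$ uniformly from $[P]^{dn}$. Two distinct points of $\Z^{dn}$ have the same inner product with $\gamma$ with probability at most $1/P$. With probability tending to one, $U_i^n$ lies in a fixed set of at most $2^{n(L+\varepsilon)}$ points. Hence there is a choice of $\gamma$ for which every $U_i^n$ can be recovered from $\langle\gamma,U_i^n\rangle$ with error probability $o(1)$.

Put $V_j':=\langle\gamma,V_j^n\rangle$ and $U_i':=\sum_jh_{ij}V_j'=\langle\gamma,U_i^n\rangle$. Fano's inequality gives $H(U_i')\geqslant nH(U_i)-o(n)$. Also, $H(U_i'\mid V_i')\leqslant nH(S_i)$. Thus $I(V_i';U_i')\geqslant nR_i-o(n)$.

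We have $|V_j'|\leqslant CnP$ for a constant $C$. Use the inputs $V_j'/(CnP)$ at $\sqrt{\snr}=CnP$, and treat interference as noise. Since $U_i'=\lfloor Y_i\rfloor-\lfloor Z_i\rfloor$, user $i$ achieves a rate of at least $nR_i-o(n)-H(\lfloor Z_i\rfloor)$. Moreover, $\frac12\log\snr=n(L+2\varepsilon)+O(\log n)$. Let $n\to\infty$ and then $\varepsilon\to0$.\hfill$\square$

\subsection*{B. Proof of Lemma \ref{lem:calc}}

Scale invariance is clear, and \eqref{eq:mono} is the data processing inequality. The identity
\[
\iota(X+X',N)=\iota(X,N)+\iota(X',X+N)
\]
and \eqref{eq:mono} give \eqref{eq:sub}. The variables $aX+N$ and $bX+N'$ are conditionally independent given $X$. Hence
\[
I(X;(a+b)X+N+N')\leqslant I(X;aX+N,\,bX+N')\leqslant I(X;aX+N)+I(X;bX+N'),
\]
which is \eqref{eq:split}. For the plus sign in \eqref{eq:tri},
\[
\iota(X,N)\leqslant H(X+W+N)-H(N)=\iota(W,N)+\iota(X,W+N)\leqslant\iota(W,N)+\iota(X,W).
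\]
For the minus sign, the pair $(N+W,X+W)$ determines $N-X$. Therefore
\[
H(N+W)+H(X+W)\geqslant H(N-X)+H(X+W\mid N-X)\geqslant H(N-X)+H(W).
\]
Subtracting $H(N)+H(W)$ completes the proof.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{CJ} V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~8, 2008.

\bibitem{HN} A.~H{\o}st-Madsen and A.~Nosratinia, ``The multiplexing gain of wireless networks,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2005.

\bibitem{Mot} A.~S. Motahari, S.~Oveis-Gharan, M.-A. Maddah-Ali, and A.~K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014.

\bibitem{EO} R.~H. Etkin and E.~Ordentlich, ``The degrees-of-freedom of the $K$-user Gaussian interference channel is discontinuous at rational channel coefficients,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~11, 2009.

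\bibitem{WSV} Y.~Wu, S.~Shamai (Shitz), and S.~Verd\'u, ``Information dimension and the degrees of freedom of the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~1, 2015.

\bibitem{SB} D.~Stotz and H.~B\"olcskei, ``Characterizing degrees of freedom through additive combinatorics,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~11, 2016.

\bibitem{Gul} R.~G\"ul, D.~Stotz, S.~A. Jafar, H.~B\"olcskei, and S.~Shamai (Shitz), ``Canonical conditions for $K/2$ degrees of freedom,'' arXiv preprint, June 2020.

\bibitem{CJS} V.~R. Cadambe, S.~A. Jafar, and S.~Shamai (Shitz), ``Interference alignment on the deterministic channel and application to fully connected Gaussian interference networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~1, 2009.

\bibitem{JV} S.~A. Jafar and S.~Vishwanath, ``Generalized degrees of freedom of the symmetric Gaussian $K$ user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~7, 2010.

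\bibitem{OEN} O.~Ordentlich, U.~Erez, and B.~Nazer, ``The approximate sum capacity of the symmetric Gaussian $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~6, 2014.

\bibitem{KV} V.~A. Kaimanovich and A.~M. Vershik, ``Random walks on discrete groups: Boundary and entropy,'' \emph{Ann. Probab.}, vol.~11, no.~3, 1983.

\bibitem{Ruzsa} I.~Z. Ruzsa, ``Sumsets and entropy,'' \emph{Random Structures Algorithms}, vol.~34, no.~1, 2009.

\bibitem{Tao} T.~Tao, ``Sumset and inverse sumset theory for Shannon entropy,'' \emph{Combin. Probab. Comput.}, vol.~19, no.~4, 2010.

\bibitem{CT} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado, ``Combinatorial theorems on classifications of subsets of a given set,'' \emph{Proc. London Math. Soc.} (3), vol.~2, 1952.

\bibitem{Bukh} B.~Bukh, ``Sums of dilates,'' \emph{Combin. Probab. Comput.}, vol.~17, no.~5, 2008.

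\bibitem{HRY} F.~Hennecart, G.~Robert, and A.~Yudin, ``On the number of sums and differences,'' \emph{Ast\'erisque}, no.~258, 1999.

\end{thebibliography}

\end{document}
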